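\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\Rd}{{\mathbb R^n}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\rho}
\newcommand{\nr}[1]{\|#1\|_\rho}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convergence of Aggregation-Diffusion equations to the heat kernel:
a short entropy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carrillo, G\'omez-Castro, Yao and Zeng proved that solutions of the
aggregation-diffusion equation approach the heat kernel at an algebraic rate
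when the potential is bounded and integrable and its first two derivatives
decay suitably. We give a short proof in which the interaction is controlled
by the relative entropy alone, so that no large-time $L^p$, Sobolev or
H\"older estimate of the solution is required. The proof uses no decay of the
derivatives of the potential, and it improves the rates in dimensions one and
two. It also gives convergence for every even Lipschitz potential with a
finite limit at infinity.
\end{abstract}

\textbf{Keywords:} aggregation-diffusion, relative entropy, logarithmic
Sobolev inequality, decay rates

\textbf{MSC (2020):} 35B40, 35K55, 35Q84, 35Q92

\section{Introduction}

We study the behaviour for large times of probability densities on $\Rd$,
$n\ge1$, that evolve by
\begin{equation}\label{eq:P}\tag{P}
  \partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho),
  \qquad \rho(0)=\rho_0 .
\end{equation}
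Our standing assumptions on the potential and the initial datum are
\begin{equation}\label{eq:H}\tag{H}
  W\in\cW^{1,\infty}(\Rd)\text{ is even},\qquad
  \rho_0\ge0,\qquad \int_\Rd\rho_0=1,\qquad \int_\Rd|x|^2\rho_0<\infty .
\end{equation}
The question is whether, and how fast, $\rho(t)$ approaches the heat kernel
\[
  K_t(x)=(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}} .
\]

Under smallness conditions, convergence was shown by Karch and Suzuki
\cite{KS10} on the line and by Ca\~nizo, Carrillo and Schonbek \cite{CCS12}.
Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} removed the smallness.
Their main result, \cite[Theorem 1.2]{CGYZ}, assumes \eqref{eq:H}, finite
initial entropy, $W\in L^1$, $\nabla W\in L^n$ and, if $n\ge2$,
$\Delta W\in L^{n/2}$. Its conclusion is
\begin{equation}\label{eq:old}
  \|\rho(t)-K_t\|_{L^1}\le
  \begin{cases}
    Ct^{-\frac14} & \text{if } n=1,\\
    Ct^{-\frac12}(1+\log(1+2t))^{\frac12} & \text{if } n=2,\\
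    Ct^{-\frac12} & \text{if } n\ge3,
  \end{cases}
\end{equation}
and the authors ask whether the first two rates can be improved. Their proof
starts from a sharp decay estimate for the free energy. It then bounds the
rescaled solution successively in $L\log L$, in $L^2$, in $H^1$ and, by a
modulus of continuity argument, in $C^\alpha$. These bounds are the input for
the entropy method of \cite{To99,AMTU}.

A simpler argument was given recently by Karch and Soga
\cite[Theorem 2.1]{KSo26}. They drop the condition on $\Delta W$, assume that
$\nabla W\in L^n$ and that $|x||\nabla W(x)|$ is bounded, and obtain Gaussian
asymptotics in every $L^q$, stated without a rate. They take the free energy
estimate from \cite{CGYZ}, bound the relative entropy, prove the decay of the
$L^q$ norms, and conclude by Duhamel's formula.

Both proofs control the interaction through norms of $\rho$ that are stronger
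than the entropy. We show that no such norm is needed. For probability
densities $f$ and $\mu$ write $\cH(f\|\mu)=\int f\log(f/\mu)$, and let
\[
  h(t)=\cH(\rho(t)\|K_t).
\]
The Csisz\'ar--Kullback--Pinsker inequality states that
$\|\rho(t)-K_t\|_{L^1}^2\le2h(t)$, so it is enough to estimate $h$.

\begin{theorem}\label{thm:rates}
Assume \eqref{eq:H} and $W\in L^p(\Rd)$ for some $p\in[1,\infty)$. Then there
is $C=C(n,p,W,\rho_0)$ such that, for $t\ge2$,
\[
  \|\rho(t)-K_t\|_{L^1}\le\sqrt{2h(t)}\le
  \begin{cases}
    Ct^{-\frac12} & \text{if } p<n,\\
    Ct^{-\frac12}\log t & \text{if } p=n,\\
    Ct^{-\frac n{2p}} & \text{if } p>n.
  \end{cases}
\]
\end{theorem}

For $p=1$ the rate is $t^{-1/2}\log t$ if $n=1$ and $t^{-1/2}$ if $n\ge2$.
Since \eqref{eq:old} is trivial for $t\le2$, this proves
\cite[Theorem 1.2]{CGYZ} under fewer hypotheses, and with better rates for
$n=1,2$. The rate $t^{-1/2}$ is the best possible in general, as $W=0$ and a
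translated Gaussian show. Convergence itself requires less.

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:H} and that $W(x)$ has a limit as $|x|\to\infty$. Then
$h(t)\to0$, and hence $\|\rho(t)-K_t\|_{L^1}\to0$, as $t\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.3]{CGYZ}, as explained in
Remark~\ref{rem:sobolev}. To prove the two theorems we measure the strength
of the interaction by the single quantity
\[
  \eta(t)=\big\||W|*\rho(t)\big\|_{L^\infty},
\]
and we establish three facts:
\begin{align}
  &\sup_{t\ge1}h(t)<\infty, \label{eq:A}\\
  &\lambda\eta\le h+\big\|(e^{\lambda|W|}-1)*K_t\big\|_{L^\infty}
     &&\text{for all }\lambda>0, \label{eq:B}\\
  &t\,h'\le-\Big(1-\frac\eta\delta\Big)h+n\delta\eta
     &&\text{for all }\delta\in(0,1]\text{ with }\delta\ge\eta. \label{eq:C}
\end{align}
If $W$ vanishes at infinity, then \eqref{eq:A} and \eqref{eq:B} with
$\lambda$ large give $\eta\to0$, and \eqref{eq:C} gives $h\to0$. If
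$W\in L^p$, then \eqref{eq:B} with $\lambda=1$ gives
$\eta\le h+Ct^{-n/(2p)}$. This turns \eqref{eq:C} into a closed differential
inequality for $h$, from which the rates follow.

Section~\ref{sec:wp} constructs the solution and justifies the entropy
identities by routine arguments. The proof proper occupies
Section~\ref{sec:bound}, for \eqref{eq:A}, and Section~\ref{sec:conv}, for
the rest. No result of \cite{CGYZ} or \cite{KSo26} is used.

The individual tools are known. Differentiating $h$ and applying the
logarithmic Sobolev inequality is the method of \cite{To99,AMTU}, used for
\eqref{eq:P} in \cite{CCS12,CGYZ}. The bound \eqref{eq:A} is a form of the
entropy and moment bounds of \cite[Section 3]{CGYZ}. We obtain it more
directly, by applying the Holley--Stroock lemma \cite{HS87} to the Gibbs
density generated by the solution. This device comes from the study of
confined mean-field Langevin dynamics \cite{NWS22,Ch22}; perturbations of the
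Gaussian inequality are used without confinement in \cite{RS24}. Inequality
\eqref{eq:B} is a case of the classical entropy inequality, familiar from
mean-field limits \cite{JW18}, and \eqref{eq:C} rests on Schur's test. Our
contribution is the observation that these estimates close on $h$ and $\eta$.

The uniform estimates of \cite[Theorem 1.1]{CGYZ} are thus bypassed. As they
are of interest in their own right, we show in Appendix~\ref{sec:app} that
they too follow quickly from \eqref{eq:A}. There we also remove the logarithm
for $n=1$ when $W'\in L^1$. Under the hypotheses of \eqref{eq:old}, the rate
is therefore $t^{-1/2}$ in every dimension.

\section{Well-posedness and entropy identities}\label{sec:wp}

Integrals without a domain are taken over $\Rd$. A mild solution of
\eqref{eq:P} is a continuous curve in $L^1(\Rd)$ such that
\begin{equation}\label{eq:mild}
  \rho(t)=K_t*\rho_0+\int_0^t\nabla K_{t-s}*B(\rho(s),\rho(s))\diff s,
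  \qquad B(f,g)=f\,(\nabla W*g),
\end{equation}
where the convolution of two vector fields is summed over components.

\begin{lemma}\label{lem:wp}
Let $W\in\cW^{1,\infty}(\Rd)$ and let $\rho_0$ be a probability density. Then
\eqref{eq:P} has a unique global mild solution. It is a positive probability
density for $t>0$, it belongs to $C^1((0,\infty);\cW^{k,q})$ for all
$k\in\mathbb N$ and $q\in[1,\infty]$, and it solves \eqref{eq:P} classically.
\end{lemma}

\begin{proof}
We have $\|B(f,g)\|_{L^1}\le\|\nabla W\|_{L^\infty}\|f\|_{L^1}\|g\|_{L^1}$
and $\partial_iB(f,g)=B(\partial_if,g)+B(f,\partial_ig)$. Hence $B$ is a
bounded bilinear map on each $\cW^{k,1}$, $k\ge0$. Since
$\|\nabla K_t\|_{L^1}=Ct^{-1/2}$, the bilinear term in \eqref{eq:mild} has
norm at most $C_kT^{1/2}$ on $C([0,T];\cW^{k,1})$. The same holds on the
subspace of those $u\in C((0,T];\cW^{k+1,1})$ for which the norm
\[
  \sup_{0<t\le T}\Big(\|u(t)\|_{\cW^{k,1}}
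  +t^{\frac12}\|\nabla u(t)\|_{\cW^{k,1}}\Big)
\]
is finite. This subspace contains the heat flow of any datum in $\cW^{k,1}$.
By the contraction principle, such a datum has a unique local solution, which
depends continuously on it and gains one derivative. The existence time
depends on the datum only through a bound on its $\cW^{k,1}$ norm. Restarting
at positive times, we find by induction that the maximal $L^1$ solution lies
in $C((0,T^*);\cW^{k,1})$ for every $k$. The equation and Sobolev's embedding
then give the stated regularity on $(0,T^*)$.

Let $b=\nabla W*\rho$ and $\beta_\ee(r)=\sqrt{r^2+\ee^2}-\ee$. Then
\[
  \frac{\diff}{\diff t}\int\beta_\ee(\rho)
  =-\int\beta_\ee''(\rho)\,\nabla\rho\cdot(\nabla\rho+\rho b)
  \le\|b\|_{L^\infty}\int|\rho|\,\beta_\ee''(\rho)\,|\nabla\rho| .
\]
The functions $|r|\beta_\ee''(r)$ are bounded by $1$ and tend to $0$
pointwise as $\ee\to0$. By dominated convergence, $\|\rho(t)\|_{L^1}$ is
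non-increasing, so $T^*=\infty$. Integrating \eqref{eq:mild} gives
$\int\rho(t)=1\ge\|\rho(t)\|_{L^1}$, so $\rho\ge0$. The strong maximum
principle gives $\rho>0$ for $t>0$.
\end{proof}

From now on we assume \eqref{eq:H}. For vector fields $u,v$ we write
$\ip uv=\int u\cdot v\,\rho(t)$ and $\nr u^2=\ip uu$. We set
\[
  a=\nabla\log\rho,\qquad b=\nabla W*\rho,\qquad z=\frac x{2t},\qquad
  w=a+z=\nabla\log\frac\rho{K_t},
\]
and we denote the interaction energy by $P(t)=\frac12\int\rho\,(W*\rho)$.

\begin{lemma}\label{lem:id}
The second moment $N(t)=\int|x|^2\rho(t)$ is bounded on bounded time
intervals. The functions $h$ and $P$ are finite and locally absolutely
continuous on $(0,\infty)$. For almost every $t$ we have $\nr a<\infty$ and
\begin{equation}\label{eq:id}
  \ip az=-\frac n{2t},\qquad h'=-\ip w{w+b},\qquad P'=-\ip b{a+b}.
\end{equation}
\end{lemma}

\begin{proof}
The weight $\phi_\ee=|x|^2/(1+\ee|x|^2)$ satisfies $|\Delta\phi_\ee|\le C$
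and $|\nabla\phi_\ee|\le2\sqrt{\phi_\ee}$. As $b$ is bounded,
\[
  \frac{\diff}{\diff t}\int\phi_\ee\rho
  =\int(\Delta\phi_\ee-b\cdot\nabla\phi_\ee)\rho\le C+C\int\phi_\ee\rho .
\]
Gronwall's lemma and the limit $\ee\to0$ give the bound on $N$, and then
$N'=2n-2\ip xb$.

The entropy $S=\int\rho\log\rho$ is finite for $t>0$, because
$-|x|^2\rho-e^{-|x|^2}\le\rho\log\rho\le\rho^2$. For $\ee\le1$, the function
$\gamma_\ee(r)=(r+\ee)\log(r+\ee)-\ee\log\ee$ lies between $r\log r$ and
$r^2+r$. For $0<t_1<t_2$,
\[
  \Big[\int\gamma_\ee(\rho)\Big]_{t_1}^{t_2}
  =-\int_{t_1}^{t_2}\!\!\int\frac{|\nabla\rho|^2}{\rho+\ee}
   -\int_{t_1}^{t_2}\!\!\int\frac{\rho}{\rho+\ee}\,\nabla\rho\cdot b .
\]
Let $\ee\to0$, using monotone convergence for the first term on the right and
dominated convergence for the others. We find that $\nr a^2$ is locally
integrable, and that $S$ is locally absolutely continuous with
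$S'=-\ip a{a+b}$.

Whenever $\nr a<\infty$ we have $|x||\nabla\rho|\in L^1$ and
$\int x\cdot\nabla\rho=-n$, which is the first identity. Since
$h=S+\frac N{4t}+\frac n2\log(4\pi t)$, it follows that
\[
  h'=-\ip a{a+b}-\ip z{z+b}+\frac nt=-\ip w{w+b}.
\]
Finally, $W$ is even, so $P'=\int(W*\rho)\,\partial_t\rho=-\ip b{a+b}$.
\end{proof}

All differential inequalities below hold at the times when \eqref{eq:id}
does.

\section{Uniform-in-time bound of the free energy and the entropy}
\label{sec:bound}

Gross's logarithmic Sobolev inequality \cite{Gr75}, for the Gaussian of
variance $2t$, states that every smooth positive probability density $f$
satisfies
\begin{equation}\label{eq:LSI}
  \cH(f\|K_t)\le t\int f\,\Big|\nabla\log\frac f{K_t}\Big|^2 .
\end{equation}
Holley and Stroock \cite{HS87} observed that it survives bounded
perturbations. If $V$ is smooth, $|V|\le m$ and
$\mu=K_te^{-V}/\int K_te^{-V}$, then
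\begin{equation}\label{eq:HS}
  \cH(f\|\mu)\le e^{2m}\,t\int f\,\Big|\nabla\log\frac f\mu\Big|^2 .
\end{equation}
We recall their argument. Put $\phi=f/\mu$, $c=\int\phi K_t$,
$\Psi=\phi\log(\phi/c)-\phi+c\ge0$ and $L=\sup(\mu/K_t)$. Then
$\mu\le LK_t\le e^{2m}\mu$, and \eqref{eq:LSI} for the density $\phi K_t/c$
gives
\[
  \cH(f\|\mu)\le\int\Psi\mu\le L\int\Psi K_t
  \le Lt\int\frac{|\nabla\phi|^2}\phi K_t
  \le e^{2m}t\int\frac{|\nabla\phi|^2}\phi\mu .
\]

We apply \eqref{eq:HS} to the dissipation of $F=h+P$. Up to a constant and a
shift in time, $F$ is the rescaled free energy considered in \cite{CGYZ}.

\begin{lemma}\label{lem:A}
Under \eqref{eq:H}, we have $M:=\sup_{t\ge1}h(t)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:id} and $a=w-z$, we have $F'=-\nr{w+b}^2+\ip bz$. Writing
$b=(w+b)-z-a$, we get
\[
  \ip bz=\ip{w+b}z-\nr z^2+\frac n{2t}\le\frac14\nr{w+b}^2+\frac n{2t}.
\]
Hence $tF'\le-\frac34D+\frac n2$, where $D=t\nr{w+b}^2$.

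Now use \eqref{eq:HS} with $f=\rho(t)$, $V=W*\rho(t)$ and
$m=\|W\|_{L^\infty}$. Here $\nabla\log(\rho/\mu)=w+b$,
$\log(\mu/K_t)\le2m$ and $|P|\le m$, so
\[
  F\le\cH(\rho\|\mu)+3m\le e^{2m}D+3m .
\]
If $F\ge ne^{2m}+3m$, then $D\ge n$, and therefore $F'<0$. It follows that
$F(t)\le\max\{F(1),\,ne^{2m}+3m\}$ for $t\ge1$. Since $h\le F+m$, the lemma
is proved.
\end{proof}

\section{Convergence to the heat kernel}\label{sec:conv}

\subsection{Relating the entropy and the interaction}

\begin{lemma}\label{lem:B}
Inequality \eqref{eq:B} holds for every $t>0$.
\end{lemma}

\begin{proof}
In Young's inequality $rs\le r\log r-r+e^s$, take $r=\rho/K_t$ and $s=\phi$,
where $\phi\ge0$ is measurable. Integrating against $K_t$ gives
\begin{equation}\label{eq:young}
  \int\phi\,\rho(t)\le h(t)+\int(e^\phi-1)K_t .
\end{equation}
Choose $\phi=\lambda|W(x-\cdot)|$ and take the supremum over $x$.
\end{proof}

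\begin{lemma}\label{lem:C}
Inequality \eqref{eq:C} holds for almost every $t>0$.
\end{lemma}

\begin{proof}
We move the derivative off the potential: $b=W*\nabla\rho=W*(\rho a)$. By the
Cauchy--Schwarz inequality, $|b|^2\le\eta\,|W|*(\rho|a|^2)$. As $W$ is even,
\[
  \nr b^2\le\eta\int\rho|a|^2\,(|W|*\rho)\le\eta^2\nr a^2 .
\]
Let $j=t\nr w^2$. By \eqref{eq:id} we have $j=t\nr a^2-n+t\nr z^2$, so
$t\nr a^2\le j+n$. Therefore, for $0<\delta\le1$,
\[
  th'=-j-t\ip wb\le-j+\eta\sqrt{j(j+n)}
  \le-j+\frac\eta2\Big(\frac j\delta+\delta(j+n)\Big)
  \le-\Big(1-\frac\eta\delta\Big)j+n\delta\eta .
\]
If $\delta\ge\eta$ we may replace $j$ by $h$, since $h\le j$ by
\eqref{eq:LSI}.
\end{proof}

\subsection{Convergence and decay rates}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Adding a constant to $W$ does not change \eqref{eq:P}, so we may assume that
$W$ vanishes at infinity. Then so does $f=e^{\lambda|W|}-1$, and for every
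$\ee>0$
\[
  \|f*K_t\|_{L^\infty}\le\ee+(4\pi t)^{-\frac n2}\|(f-\ee)_+\|_{L^1}
  \longrightarrow\ee\qquad\text{as }t\to\infty .
\]
Lemma~\ref{lem:A} and \eqref{eq:B} now give
$\limsup_{t\to\infty}\eta\le M/\lambda$ for every $\lambda>0$. Thus
$\eta\to0$. For large $t$, \eqref{eq:C} with $\delta=1$ yields
$th'\le-\frac12h+n\eta$, that is, $(t^{1/2}h)'\le n\eta\,t^{-1/2}$.
Integrating, we obtain $t^{1/2}h=o(t^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
A Lipschitz function in $L^p$ vanishes at infinity, so $h\to0$ by
Theorem~\ref{thm:conv}. Let $\theta=\frac n{2p}$. We have
$e^{|W|}-1\le C|W|$ and $\|K_t\|_{L^{p'}}=Ct^{-\theta}$. Hence \eqref{eq:B}
with $\lambda=1$ gives, for some $C_0>0$,
\[
  \eta\le h+\sigma,\qquad\text{where }\sigma(t)=C_0t^{-\theta}.
\]
Set $g=\sqrt{h+4\sigma^2}$. Since $g\to0$, there is $T\ge2$ such that
$(n+1)g\le\frac12$ for $t\ge T$. For these times
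$\eta\le g^2+\sigma\le g\le1$, so we may take $\delta=g$ in \eqref{eq:C}. As
$\sigma$ is decreasing and $h\le g^2$,
\[
  2tgg'\le th'\le-h+(n+1)\eta g\le-g^2+4\sigma^2+(n+1)(g^2+\sigma)g .
\]
Dividing by $g\ge2\sigma$, we arrive at
\begin{equation}\label{eq:ode}
  2tg'\le-g+(n+1)g^2+Ct^{-\theta},\qquad t\ge T.
\end{equation}

We use \eqref{eq:ode} twice. First, $(n+1)g^2\le g/2$ gives
$(t^{1/4}g)'\le Ct^{-3/4-\theta}$. Thus $g$ is bounded by a negative power of
$t$, and $\int_T^\infty g(t)\,t^{-1}\diff t<\infty$. Second, we rewrite
\eqref{eq:ode} as
\[
  (t^{\frac12}g)'\le\frac{(n+1)g}{2t}\,(t^{\frac12}g)+Ct^{-\frac12-\theta}.
\]
The coefficient is integrable on $(T,\infty)$, so Gronwall's lemma yields
\[
  \sqrt{t\,h(t)}\le t^{\frac12}g(t)
  \le C\Big(1+\int_T^ts^{-\frac12-\theta}\diff s\Big).
\]
The right-hand side is $O(1)$ if $p<n$, $O(\log t)$ if $p=n$, and
$O(t^{1/2-\theta})$ if $p>n$. Lemma~\ref{lem:A} covers the range
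$2\le t\le T$.
\end{proof}

\begin{remark}\label{rem:sobolev}
The hypotheses of \cite[Theorem 1.3]{CGYZ} imply that $n\ge2$ and
$\nabla W\in L^q$ for some $q\in[1,n)$. By the homogeneous Sobolev inequality
(see \cite[Section II.6]{Ga11}), there is then a constant $c$ such that
$W-c\in L^{nq/(n-q)}$. Both of our theorems apply to $W-c$, and no condition
on $\Delta W$ is needed.
\end{remark}

\appendix

\section{Uniform regularity and the sharp rate in dimension one}
\label{sec:app}

Nothing in this appendix is used above. The first two parts of the next
theorem give the large-time bounds of \cite[Theorem 1.1]{CGYZ}. In
particular, part (b) bounds the rescaled density
$t^{n/2}\rho(t,\sqrt t\,\cdot)$ in $H^1$ and in $\cW^{1,\infty}$, hence in
$C^\alpha$ for every $\alpha\in(0,1)$. As in \cite{CGYZ}, the entropy serves
to rule out concentration. Part (c) uses the gain from a vanishing moment, as
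in \cite{DZ92}.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:H}. The following bounds hold for $t\ge1$, with
$C=C(n,W,\rho_0)$.
\begin{enumerate}
\item[(a)] $N(t)\le Ct$ and $\int\rho\,|\log(t^{n/2}\rho)|\le C$.
\item[(b)] If $\nabla W\in L^n(\Rd)$, then
$\|\rho(t)\|_{L^q}+t^{\frac12}\|\nabla\rho(t)\|_{L^q}
\le Ct^{-\frac n2(1-\frac1q)}$ for all $q\in[1,\infty]$.
\item[(c)] If $n=1$ and $W,W'\in L^1(\mathbb R)$, then
$\|\rho(t)-K_t\|_{L^1}\le Ct^{-\frac12}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. Second moment and entropy.} Taking $\phi=|x|^2/(8t)$ in
\eqref{eq:young} gives $N\le8t(M+2^{n/2})$. Since
$|r\log r|\le r\log r+2$, we also have $\int\rho\,|\log(\rho/K_t)|\le M+2$.
Part (a) follows from
\[
  \log(t^{\frac n2}\rho)
  =\log\frac\rho{K_t}-\frac{|x|^2}{4t}-\frac n2\log(4\pi).
\]

\noindent\textbf{Step 2. The $L^\infty$ bound.} For $\ell,t_0>0$, the
function
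\begin{equation}\label{eq:scale}
  u(s,y)=\ell^n\rho(t_0+\ell^2s,\ell y)
\end{equation}
has mass one and solves \eqref{eq:P} with the potential
$W_\ell=W(\ell\,\cdot)$. Moreover
$\|\nabla W_\ell\|_{L^n}=\|\nabla W\|_{L^n}$.

Suppose that $A(t)=t^{n/2}\|\rho(t)\|_{L^\infty}$ is unbounded on
$[1,\infty)$. Choose $t_k\to\infty$ with
$A_k:=A(t_k)=\max_{[1,t_k]}A\to\infty$. Define $u_k$ by \eqref{eq:scale} with
$\ell^2=t_kA_k^{-2/n}$ and $t_0=t_k-\ell^2$, so that
$\|u_k(1)\|_{L^\infty}=1$. For large $k$ and $s\in[0,1]$, the time
$t=t_0+\ell^2s$ lies in $[1,t_k]$ and satisfies $(t_k/t)^{n/2}\le2$. Hence
\[
  u_k(s,y)\le\frac2{A_k}\,t^{\frac n2}\rho(t,\ell y)\le2 .
\]
Fix $\ee>0$. By the first of these inequalities and part (a), the mass of
$u_k(s)$ on $\{u_k(s)>\ee\}$ is at most $C/\log(\ee A_k/2)$ for large $k$.
With $r=\frac{2n}{2n-1}$, it follows that
$\int u_k(s)^r\le\ee^{r-1}+o(1)$ uniformly in $s$. Thus
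$\sup_{s\in[0,1]}\|u_k(s)\|_{L^r}\to0$.

Now $\|\nabla K_s\|_{L^r}=Cs^{-3/4}$ and
$\|\nabla W_\ell*u_k\|_{L^{2n}}\le\|\nabla W\|_{L^n}\|u_k\|_{L^r}$. As $r$
and $2n$ are conjugate, \eqref{eq:mild} gives
\[
  1=\|u_k(1)\|_{L^\infty}\le(4\pi)^{-\frac n2}
  +C\int_0^1(1-s)^{-\frac34}\|u_k(s)\|_{L^r}\diff s
  \longrightarrow(4\pi)^{-\frac n2},
\]
a contradiction. So $A$ is bounded.

\medskip
\noindent\textbf{Step 3. The gradient bound.} Use \eqref{eq:scale} with
$t_0=\ell^2\ge1$. By Step 2, $u(s)$ is bounded in $X=L^1\cap L^\infty$,
uniformly in $s\ge0$ and in $t_0$. We have
$\|\nabla W_\ell*f\|_{L^\infty}\le\|\nabla W\|_{L^n}\|f\|_X$, so
differentiating \eqref{eq:mild} yields
\[
  \|\nabla u(s)\|_X\le Cs^{-\frac12}
  +C\int_0^s(s-s')^{-\frac12}\|\nabla u(s')\|_X\diff s' .
\]
The quantity $Q=\sup_{0<s\le s_0}s^{1/2}\|\nabla u(s)\|_X$ is finite by
Lemma~\ref{lem:wp}, and it satisfies $Q\le C+Cs_0^{1/2}Q$. For a small $s_0$,
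independent of $t_0$, we get $\|\nabla u(s_0)\|_X\le C$. Scaling back and
interpolating proves (b) for $t\ge1+s_0$. Lemma~\ref{lem:wp} covers
$1\le t\le1+s_0$.

\medskip
\noindent\textbf{Step 4. Dimension one.} We have
$b=W'*\rho=W*\partial_x\rho$, so (b) gives
$\|b(s)\|_{L^\infty}\le C(1+s)^{-1}$ for $s>0$. By (a) and
Lemma~\ref{lem:id}, the flux $f=\rho b$ satisfies
$\|f(s)\|_{L^1}\le Cs^{-1}$ and $\|xf(s)\|_{L^1}\le Cs^{-1/2}$. Also
$\int f=0$, because $W'$ is odd. Hence
$\|\partial_xK_{t-s}*f\|_{L^1}\le\|\partial_x^2K_{t-s}\|_{L^1}\|xf\|_{L^1}$.
Using this in \eqref{eq:mild} for $s<t/2$, we obtain
\[
  \|\rho(t)-K_t*\rho_0\|_{L^1}
  \le C\int_0^{t/2}(t-s)^{-1}s^{-\frac12}\diff s
    +C\int_{t/2}^t(t-s)^{-\frac12}s^{-1}\diff s\le Ct^{-\frac12}.
\]
Finally,
$\|K_t*\rho_0-K_t\|_{L^1}\le\|\partial_xK_t\|_{L^1}\|x\rho_0\|_{L^1}
\le Ct^{-1/2}$.
\end{proof}

\begin{remark}
If $\int\rho_0\log\rho_0<\infty$, as assumed in \cite{CGYZ}, then
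$\int\rho|\log\rho|$ is also bounded for $0\le t\le1$. Indeed, let $\rho^\ee$
be the solution with datum $K_\ee*\rho_0$, $0<\ee\le1$. It is regular up to
$t=0$, so the proof of Lemma~\ref{lem:id} applies with $t_1=0$. Its entropy
satisfies $S'\le\frac14\|\nabla W\|_{L^\infty}^2$, and
$S(0)\le\int\rho_0\log\rho_0$ by Jensen's inequality. Together with the bound
on $N$, this gives $\cH(\rho^\ee(t)\|K_1)\le C$ for $t\le1$. Continuous
dependence in $L^1$ and Fatou's lemma transfer the bound to $\rho$, and we
conclude as in Step 1.
\end{remark}

\end{document}
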